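\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbf K}
\newcommand{\kk}{\mathbf k}
\newcommand{\UU}{\mathbf U}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maps taking lines to algebraic curves]
{The fundamental theorem of projective geometry for maps taking lines to
algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, an injective map taking lines into
irreducible algebraic curves of bounded degree is algebraic up to a field
embedding, unless its image lies in one curve.
No continuity or measurability is assumed.
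In degree one, this is the theorem of M\"obius and von Staudt.
In degree two, we obtain a classification of maps taking lines to conics,
in all dimensions, which answers a question of Timorin.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
The fundamental theorem of projective geometry has two parts.
M\"obius \cite{M} found the continuous transformations of the real projective
plane that preserve lines, and von Staudt \cite{vS} showed that incidence alone
forces the same answer.
Over other fields, one has to allow field embeddings as well.
See \cite{CV,AS} for local and non-surjective versions, and \cite{Ca,GL} for
the analogous theorem on maps taking circles to circles.

What happens if lines are taken to curves of higher degree?
Khovanskii \cite{Kh} described the smooth maps of a planar domain that take
lines to circles, and Timorin \cite{T06} did the same in dimension four.
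In \cite{T11}, Timorin described the smooth maps that take lines to conics
from a linear system of dimension three, and asked for a description of all
smooth maps taking lines to conics.
His approach, continued in \cite{PT}, goes through \emph{planarizations},
i.e. maps that take lines into hyperplanes.
These results extend the theorem of M\"obius, and their proofs differentiate
the map.

Our purpose is to extend the theorem of von Staudt, to curves of every degree.
The classical construction of sums and products by a ruler cannot be carried
over to the target, since two points no longer determine a curve.
It is not even clear in advance that the curves corresponding to the lines of a
plane lie in a two-dimensional algebraic family.

Throughout the paper, $K$ is a field of characteristic zero with a nontrivial
absolute value, $k$ is an algebraically closed field of characteristic zero,
and $U\subset\PP^n(K)$ is a nonempty open set, where $n\ge 2$.
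The absolute value only serves to define open sets.
Every field of characteristic zero has one (extend a $p$-adic absolute value
from $\Q$), so that $U=K^n$ and $U=\PP^n(K)$ are allowed for all such fields.
By a \emph{line} in the source we mean a line that meets $U$.
We say that $f:U\to\PP^m(k)$ \emph{takes lines to curves of degree at most $d$}
if, for every line $L$, the set $f(U\cap L)$ is contained in an irreducible
algebraic curve of degree at most $d$.
We call $f$ \emph{degenerate} if all of $f(U)$ lies in one irreducible curve.

\subsection{Examples}
A field embedding $\sigma:K\to k$ acts on points and on projective subspaces;
we denote these actions by the same letter.

{\em Algebraic maps.}
Let $X\subset\PP^n\times\PP^m$ be an irreducible closed subvariety over $k$,
of dimension $n$, whose first projection $\pi:X\to\PP^n$ is onto.
Let $g:X\to\PP^m$ be the second projection.
We say that $f$ is \emph{algebraic}, with embedding $\sigma$ and graph $X$, if
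$$
(\sigma(p),f(p))\in X\quad\text{for all but finitely many }p\in U.
$$
Thus $f$ is a branch of the multi-valued map $g\circ\pi^{-1}\circ\sigma$.
By the Bertini theorem, $\pi^{-1}(\ell)$ is an irreducible curve for a general
line $\ell$.
Hence, whichever branch is chosen at each point, general lines are taken into
irreducible curves of bounded degree.
Finitely many exceptions have to be allowed.
For instance, an inversion takes all lines to circles or lines through its
center, and one may redefine it by sending any one point to the center.

The next four examples show that the hypotheses of our theorem are needed.

{\em Unbounded degree.}
The injective map $(x,y)\mapsto(2^x,2^y)$ takes every line in $\Q^2$ into an
irreducible algebraic curve.
Its graph is Zariski dense in $\C^4$.

{\em Reducible curves.}
Permute the points of a circle in $\R^2$ arbitrarily, and fix all other points.
Every line is taken into a union of two lines.

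{\em Non-injective maps.}
For $K=k((t))$, the map $\PP^2(K)\to\PP^2(k)$ obtained by letting $t\to0$
takes lines onto lines.
Its fibers are open, and it is not algebraic.

{\em Wild planarizations.}
Let $\partial$ be a nonzero derivation of the field $\R$.
The injective map
$(x,y)\mapsto(\xi,\eta,\zeta)=(x,\,y+\partial x,\,\partial y)$
takes vertical lines into planes, and takes the line $y=ax+b$ into the plane
$$
\zeta=a(\eta-a\xi-b)+(\partial a)\xi+\partial b .
$$
Its image is Zariski dense in 3-space.
Thus algebraic curves cannot be replaced with planes, and the classification of
smooth planarizations in \cite{T11,PT} does not extend to arbitrary maps.

\subsection{Main results}

\begin{thm}
\label{t:main}
Let $f:U\to\PP^m(k)$ be an injective map that takes lines to curves of degree at
most $d$.
Then $f$ is either degenerate or algebraic.
If $f$ is not degenerate, then the projection $\pi:X\to\PP^n$ of its graph has
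degree at most $d^2$.
\end{thm}

The bound $d^2$ is attained by local inverses of degree $d$ endomorphisms of the
plane.
For real maps, the field embedding disappears.

\begin{thm}
\label{t:real}
Suppose that, in Theorem \ref{t:main}, we have $K=\R$ and $k=\C$, the map $f$ is
not degenerate, and $f(U)\subset\PP^m(\R)$.
Then all but finitely many points $(p,f(p))$ lie in an irreducible
$n$-dimensional variety defined over $\R$.
\end{thm}

For conics, the possible graphs can be listed.

\begin{thm}
\label{t:conics}
Suppose that, in Theorem \ref{t:main}, we have $d=2$, and $f$ is not degenerate.
Then at least one of the following holds:
\begin{enumerate}
\item
$X$ is the graph of a rational map $\PP^n\dashrightarrow\PP^m$ of degree at most
two;
\item
there is a quadric $Q\subset\PP^{n+1}$ birational to $X$, on which $\pi$ is the
projection from a point outside of $Q$, and $g$ is given by linear forms;
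\item
$g(X)$ is a plane, and $X$ is the closure of $\{(x,y):x\in\Lambda(y)\}$, where
$\Lambda$ is a rational map from this plane to the Grassmannian of codimension two
subspaces of $\PP^n$, of degree two in Pl\"ucker coordinates.
\end{enumerate}
\end{thm}

In all three cases, general lines are indeed taken into conics.
For $n=2$, case (3) says that $f$ is a branch of the inverse of a quadratic
rational map.

This answers the question from \cite{T11}.
Indeed, let a $C^1$ map of a planar domain to $\PP^2(\R)$ take lines to conics,
possibly reducible.
If its Jacobian vanishes identically, then some open set is mapped into one conic.
Otherwise, the map is an embedding on some convex open set.
There the image of an interval is a regular arc, which stays in one component of a
conic, so that Theorems \ref{t:real} and \ref{t:conics} apply.
We also obtain a version of Khovanskii's theorem in all dimensions and without
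regularity:
\emph{a nondegenerate injective map from an open subset of $\PP^n(\R)$ to a sphere
that takes lines into circles is of type $(1)$ or $(2)$.}
Type (3) does not occur, since a sphere contains no real plane.

Let us indicate the method and its sources.
We pass to a nonstandard extension of $K$.
To an infinitesimal $t$, we attach the field generated by the values of $f$ at
all points near the origin shifted by $t$.
This field has bounded transcendence degree and behaves well under addition and
multiplication.
We then differentiate in the field of values, which requires no regularity of
$f$.
The embedding $\sigma$ appears as an eigenvalue of multiplication acting on
differentials.

The ruler constructions are von Staudt's.
Recovering a field from a configuration of algebraic dependences is an idea of
Evans and Hrushovski \cite{EH}; Bays and Breuillard \cite{BB} treat higher rank
and combine it with ultraproducts.
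In place of the group configuration theorem used there, we linearize algebraic
dependence by differentials, as in \cite{In}.
Our result is also related to the reconstruction of varieties from their Zariski
topology \cite{KLOS,CO}.
Those theorems start with a homeomorphism, which respects all subvarieties in
both directions.
Here only lines are constrained, in one direction, and the map is local and need
not be onto.

\paragraph{\em Organization of the paper.}
Section 2 reduces algebraicity to a statement about one generic point.
Section 3 treats the case $n=2$, which is the core of the proof.
In Section 4, we pass to all dimensions and prove Theorems \ref{t:main} and
\ref{t:real}.
Section 5 contains the proof of Theorem \ref{t:conics}.

\section{A criterion for algebraicity}

From now on, $f$ is injective, is not degenerate, and takes lines to curves of
degree at most $d$.
For a line $L$, the set $f(U\cap L)$ is infinite, so it lies in a unique
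irreducible curve $C_L$.
Set $r=d^2+1$.
By the B\'ezout theorem, two irreducible curves of degree at most $d$ with $r$
common points coincide.

\begin{lem}
\label{l:nondeg}
No nonempty open set $V\subset U$ is mapped into a finite union of curves.
\end{lem}

\begin{proof}
Suppose that $f(V)$ lies in such a union $Y$.
Then $C_L\subset Y$ for every line $L$ meeting $V$, hence $f(U)\subset Y$.
Take a minimal $Y$ with the latter property.
It is reducible, so $Y=Y_1\cup Y_2$ for smaller unions $Y_1$, $Y_2$.
Choose $p_i\in U$ with $f(p_i)\notin Y_i$.
The irreducible curve of the line $p_1p_2$ lies in $Y$ but in neither $Y_i$,
a contradiction.
\end{proof}

\begin{lem}
\label{l:few}
Let $n=2$.
If lines $L_1,\dots,L_r$ cross a line $M$ at $r$ distinct points of $U$, then the
curves $C_{L_i}$ are not all equal.
\end{lem}

\begin{proof}
Suppose that they all equal $C$.
Every line $M'$ close to $M$ also crosses the $L_i$ at distinct points of $U$,
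so that $C_{M'}=C$.
These lines cover an open subset of $U$, contrary to Lemma \ref{l:nondeg}.
\end{proof}

Let $\sigma:K\to k$ be an embedding.
The $\sigma$-preimage of a hypersurface in $\PP^n(k)$ lies in a hypersurface in
$\PP^n(K)$, as one sees by expanding the equation in a basis of $k$ over
$\sigma(K)$.
In particular, $\sigma$ takes nonempty open sets to Zariski dense sets.

The \emph{locus} of a point over a field $F$ is the smallest closed subvariety
defined over $F$ that contains it.
A point is \emph{$F$-rational} if it has homogeneous coordinates in $F$.

\begin{prop}
\label{p:crit}
Let $\sigma:K\to k$ be an embedding, and $\kk\supset k$ an algebraically closed
field.
Let $x\in\PP^n(\kk)$ be generic over $k$, and let $y\in\PP^m(\kk)$ be algebraic
over $k(x)$ but not $k$-rational.
Suppose that, for every $q$ in a nonempty open set $V\subset U$, there is an
algebraically closed field $F$ between $k$ and $\kk$ such that
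\begin{enumerate}
\item
the line $\ell$ through $\sigma(q)$ and $x$ is defined over $F$, but $x$ is not
$F$-rational;
\item
some irreducible curve $C$ defined over $F$ contains $y$ and $f(q)$.
\end{enumerate}
Then $f$ is algebraic, with embedding $\sigma$.
\end{prop}

\begin{proof}
Let $X$ be the locus of $(x,y)$ over $k$.
It is irreducible of dimension $n$, the projection $\pi$ is onto, and $Y=g(X)$ has
positive dimension.
The points with infinite $\pi$-fibers form a proper closed subset of $\PP^n$.
Shrink $V$ so that $\sigma(V)$ avoids it.

Let $q\in V$.
The locus of $(x,y)$ over $F$ is a curve $\Gamma\subset X$ with
$\pi(\Gamma)=\ell$.
If $y$ were $F$-rational, then we would have $(\sigma(q),y)\in\Gamma$, hence
$\{\sigma(q)\}\times Y\subset X$, which we have excluded.
Therefore $g(\Gamma)=C$, and
\begin{equation}
\label{e:on}
f(q)\in g(\pi^{-1}(\ell)).
\end{equation}
In particular, $f(V)\subset Y$, so that $\dim Y\ge2$ by Lemma \ref{l:nondeg}.
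It follows that only finitely many fibers of $g$ have dimension $n-1$: each of them
contains a component of the proper closed subset of $X$ where the fiber dimension
jumps.
Since $f$ is injective, the closed set $N_q=\pi(g^{-1}(f(q)))$ has dimension at
most $n-2$ for all $q\in U$ outside of a finite set $\Sigma$.

Let $q\in U\setminus\Sigma$.
If $(\sigma(q),f(q))\notin X$, i.e. $\sigma(q)\notin N_q$, then the lines through
$\sigma(q)$ that meet $N_q$ form a proper closed subset, defined over $k$, of the
space of all lines through $\sigma(q)$.
For $q\in V$, this contradicts \eqref{e:on}, since $\ell$ is a generic line through
$\sigma(q)$.
Thus $(\sigma(q),f(q))\in X$ for $q\in V\setminus\Sigma$.
Consequently, $C_L\subset g(\pi^{-1}(\sigma(L)))$ for every line $L$ meeting $V$.
For an arbitrary $q\in U\setminus\Sigma$, it follows that $\sigma(L)$ meets $N_q$
whenever $L$ passes through $q$ and meets $V$.
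Such lines $\sigma(L)$ are Zariski dense among the lines through $\sigma(q)$, and
again $(\sigma(q),f(q))\in X$.
\end{proof}

\section{Maps of planar domains}

In this section $n=2$, and we prove the following.

\begin{prop}
\label{p:plane}
The map $f$ is algebraic.
\end{prop}

Choose affine coordinates and a disk $I=\{c\in K:|c|<\eps_0\}$ such that
$I^2\subset U$.

\subsection{Infinitesimals}
\label{ss:inf}
Fix a regular cardinal $\kappa$ greater than the cardinalities of $K$, $k$ and
$\R$, and call a set \emph{small} if it has fewer than $\kappa$ elements.
Take a $\kappa$-saturated elementary extension (see e.g. \cite{CK}) of the
structure formed by $K$, $k$, $\R$, the absolute value, $U$ and $f$.
Write $\KK$, $\kk$, $\UU$ for the extensions of $K$, $k$, $U$, and keep the letter
$f$ for the extended map.
Objects of the original structure are called \emph{standard}.
We use two properties of the extension.
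First-order statements with standard parameters remain true (\emph{transfer}).
A small system of first-order conditions has a solution if all its finite
subsystems do (\emph{saturation}).

Irreducible curves of degree at most $d$ form a constructible family.
By transfer, $f$ is injective on $\UU$, every line $L$ over $\KK$ meeting $\UU$ has
its curve $C_L$ over $\kk$, and Lemma \ref{l:few} holds for these lines.
If $p\in\UU$ is not standard, then $f(p)$ is not $k$-rational, since a standard
value that has a preimage has a standard one.

In the rest of this section, $F$ and $B$ denote small algebraically closed
subfields of $\kk$ containing $k$, and $FF'$ denotes the algebraic closure of the
compositum.
If $C_L$ has $r$ points that are $F$-rational, then it is invariant under all
automorphisms of $\kk$ over $F$, hence defined over $F$.
Common points of two distinct irreducible curves defined over $F$ are
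$F$-rational.

Let $\mu$ be the set of all $t\in\KK$ such that $|t|<\eps$ for every standard
$\eps>0$.
Then $R=K\oplus\mu$ is a ring, and $\mu$ is an ideal in $R$.
If $q\in I^2$ and $z\in\mu^2$, then $q+z\in\UU$.
Here and below, $I$ consists of standard elements only.

Fix $F$.
We say that a point $z\in\mu^2$ is \emph{known} (over $F$) if $f(q+z)$ is
$F$-rational for all $q\in I^2$.
A line $L$ meeting $\mu^2$ is \emph{known} if $C_{q+L}$ is defined over $F$ for all
$q\in I^2$.
The origin is known.
A line through a known point $z$ in a standard direction $v$ is known, since its
translate by $q$ contains the points $(q+cv)+z$ for all $c\in K$ close to zero.

\begin{lem}
\label{l:cross}
Let $L_1$, $L_2$ be distinct known lines through $z\in\mu^2$, and let $L_2$ have a
standard direction $w$.
Then $z$ is known.
\end{lem}

\begin{proof}
Call $q\in I^2$ bad if $C_{q+L_1}=C_{q+L_2}$.
If $q$ is not bad, then $f(q+z)$ is $F$-rational.
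As $q$ moves in the direction $w$, the line $q+L_2$ stays fixed, and the lines
$q+L_1$ cross it at distinct points of $\UU$.
By Lemma \ref{l:few}, every standard line parallel to $w$ has fewer than $r$ bad
points.

Fix $q\in I^2$ and a standard vector $v$ not parallel to $w$.
For $c\in K$, let $M_c$ be the line through $q$ in the direction $v+cw$.
Suppose that, for $r$ values of $c$, all but finitely many points of $M_c\cap I^2$
are bad.
Then, for a suitable $\lambda\in K\setminus\{0\}$ close to zero, the $r$ points
$q+\lambda(v+cw)$ are bad, which is impossible.
Hence the curve of $M_c+z$ is defined over $F$ for infinitely many $c$.
Any $r$ of these lines cross the line $q+z+\lambda v+\KK w$ at distinct points of
$\UU$, provided that $\lambda\neq0$ is close to zero.
By Lemma \ref{l:few}, two of them have distinct curves.
Both curves contain $f(q+z)$, which is therefore $F$-rational.
\end{proof}

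Let $\mu_F$ be the set of all $t\in\mu$ such that $(t,0)$ is known over $F$.

\begin{lem}
\label{l:ruler}
The following statements hold.
\begin{enumerate}
\item
The set $\mu_F$ is a vector space over $K$, and $\mu_F^2$ is the set of all known
points.
\item
If $a\in K+\mu_F$ and $b\in\mu_F$, then the line $(0,b)+\KK(1,a)$ is known.
\item
If $a\in K+\mu_F$ is nonzero and $t\in\mu$, then $t\in\mu_F$ if and only if
$at\in\mu_F$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{l:cross} repeatedly.
Let $v$, $v'$ be linearly independent standard vectors, and $t\in\mu$.
If $tv$ is known, then so is $tv'$, which lies on $\KK v'$ and on $tv+\KK(v'-v)$.
In two such steps, one can pass from any nonzero standard vector to any other.
Hence $\mu_F$ is stable under multiplication by $K$, and $(0,t)$ is known if and
only if $t\in\mu_F$.
If $s,t\in\mu_F$, then $(s,t)$ lies on a known vertical line and on a known
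horizontal line, so it is known.
Conversely, if $(s,t)$ is known, then so are its projections to the axes along
standard directions, in particular $(s,0)$, $(0,t)$ and $(s+t,0)$.
This proves (1).

In (2), write $a=a_0+a_1$ with $a_0\in K$ and $a_1\in\mu_F$.
The translate of our line by $q$ contains the points
$(q+c(1,a_0))+(0,b+ca_1)$.
By (1), their images are $F$-rational for all $c\in K$ close to zero.

In (3), the point $(t,at)$ lies on the known line $\KK(1,a)$, which is neither
vertical nor horizontal.
If one coordinate of this point is in $\mu_F$, then the point is known, and so the
other coordinate is in $\mu_F$ too.
\end{proof}

\begin{lem}
\label{l:finite}
Fix $S\subset I$ with $r$ elements.
For $t\in\mu$, let $E(t)$ be the algebraic closure of the field generated over $k$
by the points $f(q+(t,t))$, $q\in S^2$.
Then $t\in\mu_F$ if and only if $E(t)\subset F$.
\end{lem}

\begin{proof}
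If $t\in\mu_F$, then $z=(t,t)$ is known, and $E(t)\subset F$.
Conversely, let $E(t)\subset F$ and $t\ne0$.
Take $q\in I\times S$.
The horizontal line $L$ through $q+z$ contains $r$ points of $S^2+z$, so that $C_L$
is defined over $F$.
The point $q+z$ also lies on the standard line $M$ through $q$ in the direction
$(1,1)$.
By Lemma \ref{l:few}, only finitely many horizontal lines meeting $M\cap U$ have
the curve $C_M$.
By transfer, no nonstandard horizontal line meeting $M\cap\UU$ has this curve.
Thus $C_L\ne C_M$, and $f(q+z)$ is $F$-rational for all $q\in I\times S$.
The same argument with vertical lines now applies to all $q\in I^2$.
\end{proof}

For $a=c+t\in K\oplus\mu$, set $E(a)=E(t)$; thus $E(c)=k$ for $c\in K$.
Write $E(a,b,\dots)$ for $E(a)E(b)\cdots$.
Lemmas \ref{l:ruler} and \ref{l:finite} give
\begin{equation}
\label{e:closure}
E(a\pm b),\ E(ab)\subset E(a,b),\qquad E(t)\subset E(a,at)\quad\text{if }a\ne0,
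\end{equation}
for all $a,b\in R$ and $t\in\mu$.

The transcendence degree of $E(t)$ over $k$ is at most $mr^2$, and is positive for
$t\ne0$.
Let $\rho\ge1$ be its maximum over $t\in\mu$.
We say that $u\in\mu$ is \emph{generic over $F$} if $FE(u)$ has transcendence degree
$\rho$ over $F$; when $F=k$, we just say that $u$ is generic.
Two elements $u$, $v$ are \emph{jointly generic} over $F$ if $FE(u,v)$ has
transcendence degree $2\rho$ over $F$.
By \eqref{e:closure}, if $u$ is generic over $F$, then so is $au+b$ for all nonzero
$a\in K+\mu_F$ and all $b\in\mu_F$.

\begin{lem}
\label{l:generic}
For every $F$, there are elements generic over $F$ outside of any given small set.
\end{lem}

\begin{proof}
Let $t$ be generic.
There is a transcendence basis $h(t)=(h_1(t),\dots,h_\rho(t))$ of $E(t)$ consisting
of ratios of coordinates of the points $f(q+(t,t))$, $q\in S^2$.
The same formulas define a standard map $h$ from a neighborhood of $0\in K$ to
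$k^\rho$ (set undefined ratios equal to zero).
By transfer, the image of every neighborhood of $0$ under $h$ is Zariski dense in
$k^\rho$, hence in $F^\rho$.
Consider the conditions $|u|<\eps$ for all standard $\eps>0$, and $P(h(u))\ne0$ for
all nonzero polynomials $P$ over $F$.
Any finitely many of them have a standard solution.
By saturation, they have a common solution $u$, which is generic over $F$.
To avoid a small set $A\subset\mu$, first enlarge $F$ so that $A\subset\mu_F$.
\end{proof}

\subsection{Additive forms}
Let $\Omega=\Omega_{\kk/k}$ be the $\kk$-vector space of K\"ahler differentials.
Write $\Omega(F)$ for the $\kk$-span of $\dd F$, and $\Omega(a)$ for $\Omega(E(a))$.
Since the characteristic is zero, elements of $\kk$ are algebraically independent
over $k$ if and only if their differentials are linearly independent.
Thus $\Omega(FF')=\Omega(F)+\Omega(F')$, and $u$ is generic over $F$ if and only if
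$\dim\Omega(u)=\rho$ and $\Omega(u)\cap\Omega(F)=0$.

Let $t\in\mu$, and let $u$ be generic over $E(t)$.
Then so is $u+t$.
Therefore, $\Omega(u+t)\subset\Omega(u)\oplus\Omega(t)$ is the graph of a linear map
$$
\phi_{u,t}:\Omega(u)\to\Omega(t).
$$
In bases chosen from $\dd E(u)$ and $\dd E(t)$, its matrix has entries in $E(u,t)$.
If $u$, $t$ are jointly generic, then $\phi_{u,t}$ is an isomorphism, by symmetry.

Let $A\subset\mu$ be an additive subgroup.
An \emph{additive form} on $A$ is an additive map $\omega:A\to\Omega$ such that
$\omega(t)\in\Omega(t)$ for all $t\in A$.
Since $\omega(u)+\omega(t)\in\Omega(u+t)$, such a form satisfies
\begin{equation}
\label{e:transport}
\omega(t)=\phi_{u,t}\,\omega(u)\quad\text{whenever $u$ is generic over $E(t)$}.
\end{equation}
Let $W$ be the $\kk$-vector space of all additive forms on $\mu$.

\begin{lem}
\label{l:W}
If $u$ is generic, then $\omega\mapsto\omega(u)$ is an isomorphism
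$W\to\Omega(u)$.
\end{lem}

\begin{proof}
Fix $\alpha\in\Omega(u)$.
We first show that every small subgroup $A\ni u$ carries an additive form with value
$\alpha$ at $u$.
Choose $F$ with $A\subset\mu_F$, and $v$, $v'$ jointly generic over $F$.
Set $\beta=\phi_{v,u}^{-1}\alpha$ and $\beta'=\phi_{v,v'}\beta$.
For $s,t\in A$, the subspace
$$
\Omega(v+v'+s+t)\subset\Omega(v)\oplus\Omega(v')\oplus\Omega(F)
$$
projects isomorphically onto the first summand.
Let $\gamma$ be its element with the first component $\beta$.
Since $\gamma\in\Omega(v+v')+\Omega(F)$, the second component is $\beta'$.
Since $\gamma\in\Omega(v+s)+\Omega(v'+t)$, the third component is
$$
\phi_{v,s}\beta+\phi_{v',t}\beta'.
$$
This expression therefore depends only on $s+t$.
Comparing the pairs $(t,0)$ and $(0,t)$, we get
$\phi_{v',t}\beta'=\phi_{v,t}\beta$.
Comparing $(s,t)$ and $(s+t,0)$, we see that $t\mapsto\phi_{v,t}\beta$ is additive,
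as required.

Call a subgroup $A\ni u$ rich if, for every $t\in A$, it contains an element $t'$
generic over $E(u,t)$.
In this case, $u$ is generic over $E(t')$ and over $E(t+t')$.
By \eqref{e:transport}, the value $\omega(t)=\omega(t+t')-\omega(t')$ is determined
by $\omega(u)$.
Thus a rich subgroup carries at most one additive form with value $\alpha$ at $u$.
By Lemma \ref{l:generic}, applied countably many times, every small subset of $\mu$
lies in a small rich subgroup.
The forms on these subgroups agree with each other, and define a unique form on
$\mu$.
\end{proof}

\begin{lem}
\label{l:T}
For every $a\in R$, there is a unique linear operator $T_a$ on $W$ such that
\begin{equation}
\label{e:T}
\omega(au)\equiv(T_a\omega)(u)\pmod{\Omega(a)}
\end{equation}
for all $\omega\in W$ and all $u$ generic over $E(a)$.
The map $a\mapsto T_a$ is a ring homomorphism, $T_a$ is invertible for $a\ne0$, and
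the eigenvalues of $T_a$ lie in $E(a)$.
\end{lem}

\begin{proof}
For $u$ generic over $E(a)$, let $\eta(u)$ be the component in $\Omega(u)$ of
$\omega(au)\in\Omega(u)\oplus\Omega(a)$.
If $u$, $v$ are jointly generic over $E(a)$, then $\eta(u+v)=\eta(u)+\eta(v)$, hence
$\eta(v)=\phi_{u,v}\eta(u)$.
So the element of $W$ with value $\eta(u)$ at $u$ has value $\eta(v)$ at $v$.
Any two choices of $u$ admit a common $v$.
Therefore, this element does not depend on $u$, and we call it $T_a\omega$.

Clearly, $T_0=0$ and $T_1=1$.
Take $u$ generic over $E(a,b)$, and compute modulo $\Omega(a)+\Omega(b)$.
The additivity of $\omega$ gives $T_{a+b}=T_a+T_b$.
If $a\ne0$, then $au$ is generic over $E(a,b)$, and
$$
\omega(bau)\equiv(T_b\omega)(au)\equiv(T_aT_b\omega)(u),
$$
so that $T_{ab}=T_aT_b$.
If moreover $T_a\omega=0$, then $\omega(au)\in\Omega(a)\cap\Omega(au)=0$, and
$\omega=0$ by Lemma \ref{l:W}.

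Finally, let $u$, $v$ be jointly generic over $E(a)$, and identify $W$ with
$\Omega(u)$.
Then $T_a$ is $\phi_{v,au}\circ\phi_{u,v}$ followed by the projection of
$\Omega(u)\oplus\Omega(a)$ to $\Omega(u)$.
Its matrix in a basis chosen from $\dd E(u)$ has entries in $E(a,u,v)$, so its
eigenvalues lie in this field.
They also lie in $E(a,u',v')$, where $u'$, $v'$ are jointly generic over $E(a,u,v)$.
The intersection of the two fields is $E(a)$.
\end{proof}

The next lemma integrates an eigenvector to a coordinate.

\begin{lem}
\label{l:tau}
Let $\omega\in W$ be nonzero, and suppose that $T_a\omega=\tau(a)\omega$ for all
$a\in R$.
Then $\tau:R\to\kk$ is an injective ring homomorphism with $\tau(a)\in E(a)$, and the
additive form $\dd\tau:t\mapsto\dd(\tau(t))$ is a nonzero multiple of $\omega$.
\end{lem}

\begin{proof}
The first assertions follow from Lemma \ref{l:T}, and show that $\dd\tau\in W$.
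Since $\mu$ is not small and $\tau$ is injective, $\tau(\mu)\not\subset k$.
Hence $\dd\tau\ne0$.

Fix a generic $u$, and choose $F\supset E(u)$ so that $\omega(u)$ is an $F$-linear
combination of elements of $\dd E(u)$.
For the rest of this proof, we treat the elements of $F$ as constants.
That is, we work in $\Omega_{\kk/F}=\Omega/\Omega(F)$ and its exterior algebra, with
the exterior derivative over $F$.
For $t$ generic over $F$, we identify $\Omega(t)$ with its image in this quotient.
By \eqref{e:transport}, the form $\omega(t)$ is a combination of elements of
$\dd E(t)$ with coefficients in $FE(t)$.
It follows that $\dd(\omega(t))\in\bigwedge^2\Omega(t)$.

Let $s$, $t$ be jointly generic over $F$.
Choose a basis $\alpha_i$ of $\Omega(s)$, and set $\beta_i=\phi_{s,t}\alpha_i$.
Then the $\beta_i$ form a basis of $\Omega(t)$, and the $\alpha_i+\beta_i$ form a basis
of $\Omega(s+t)$.
For some $c_{ij}\in\kk$, we have
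$$
\dd(\omega(s))+\dd(\omega(t))=\dd(\omega(s+t))
=\sum_{i<j}c_{ij}(\alpha_i+\beta_i)\wedge(\alpha_j+\beta_j).
$$
The left-hand side has no terms $\alpha_i\wedge\beta_j$.
Hence all $c_{ij}$ vanish, and $\dd(\omega(s))=0$.
This holds for every $s$ generic over $F$, in particular for $t$ and $st$.

Applying \eqref{e:T} with $a=s$ and with $a=t$, we get
$$
\omega(st)=\tau(t)\,\omega(s)+\tau(s)\,\omega(t).
$$
The exterior derivative of this identity is
$$
\omega(s)\wedge\dd\tau(t)=\dd\tau(s)\wedge\omega(t).
$$
All four factors are nonzero by Lemma \ref{l:W}, and $\Omega(s)\cap\Omega(t)=0$.
Hence $\omega(s)$ is proportional to $\dd\tau(s)$.
By Lemma \ref{l:W} again, $\omega$ is proportional to $\dd\tau$.
\end{proof}

\subsection{A generic point}
It remains to find an eigenvector.
It comes from the fact that the image of a line is one-dimensional.

\begin{proof}[Proof of Proposition \ref{p:plane}]
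Choose $a_1=1,a_2,\dots,a_N\in R$ so that every $T_a$ is a $\kk$-linear combination of
the $T_{a_j}$.
Set $B=E(a_1,\dots,a_N)$.

The curves defined over $k$ form a small set.
By Lemmas \ref{l:few} and \ref{l:generic}, there is $t$ generic over $B$ such that the
curve $C$ of the horizontal line through $(0,t)$ is not defined over $k$.
This curve is defined over $E(t)$.
Since $f$ is injective, there is $s$ generic over $BE(t)$ such that the point
$y=f(s,t)$ is not $BE(t)$-rational.
The locus of $y$ over $k$ contains $C$ and is different from $C$.
Hence the span $P$ of the differentials of all elements of $k(y)$ has dimension at
least two.
By Lemma \ref{l:ruler}, we have $P\subset\Omega(s)\oplus\Omega(t)$.

If a line through $(s,t)$ is known over $F$, then $y$ lies on a curve defined over
$F$, and the image of $P$ in $\Omega/\Omega(F)$ has dimension at most one.
Apply this to the vertical line with $F=E(s)$ and to the horizontal line with
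$F=E(t)$.
Both projections of $P$ have dimension at most one, so that
$$
P=\kk\,\omega'(s)\oplus\kk\,\omega(t)
$$
for some nonzero $\omega,\omega'\in W$.
Next, take the line through $(s,t)$ with slope $a=a_j$.
It is known over $F=BE(t-as)$.
Define a linear map
$$
\Omega(B)\oplus\Omega(s)\oplus\Omega(t)\to W,\qquad
\beta+\omega_1(s)+\omega_2(t)\mapsto\omega_1+T_a\omega_2 .
$$
Since $t-as$ is generic, every element of $\Omega(t-as)$ has the form
$\eta(t)-\eta(as)$ with $\eta\in W$.
By \eqref{e:T}, our map vanishes on $\Omega(F)$.
So it has rank at most one on $P$, which means that $T_a\omega\in\kk\,\omega'$.
The case $a=1$ shows that $\omega'$ is proportional to $\omega$.
Thus $\omega$ is an eigenvector of all $T_{a_j}$, hence of all $T_a$.

Let $\tau$ be given by Lemma \ref{l:tau}.
Its restriction to $K$ is an embedding $\sigma:K\to k$.
The space $P$ has the basis $\dd\tau(s)$, $\dd\tau(t)$.
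Therefore, the point $x=(\tau(s),\tau(t))$ is generic over $k$, and $y$ is algebraic
over $k(x)$.

We check the remaining hypotheses of Proposition \ref{p:crit} for
$V=\{(q_1,q_2)\in I^2:q_1\ne0\}$.
The line $L$ through $q\in V$ and $(s,t)$ is $(0,b)+\KK(1,a)$, where
$$
b=\frac{tq_1-sq_2}{q_1-s}\in\mu,\qquad a=\frac{q_2-b}{q_1}.
$$
Set $F=E(b)$.
By Lemma \ref{l:ruler}, the curve $C_L$, which contains $y$ and $f(q)$, is defined
over $F$.
The line with slope $\tau(a)$ and intercept $\tau(b)$ is defined over $F$, and passes
through $\sigma(q)$ and $x$.
Since $t=as+b$, we have $E(s,t)\subset E(b,s)$.
A count of transcendence degrees shows that $s$ is generic over $F$.
As $\dd\tau(s)$ is a nonzero element of $\Omega(s)$, we get $\tau(s)\notin F$.
Thus $x$ is not $F$-rational, and Proposition \ref{p:crit} applies.
\end{proof}

\section{Higher dimensions and real maps}

Now let $n\ge2$ be arbitrary.
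Call a projective subspace meeting $U$ \emph{nondegenerate} if the restriction of $f$
to it is not degenerate.
This is the case whenever the subspace contains a line $L$ and a point $p\in U$ with
$f(p)\notin C_L$.
By Proposition \ref{p:plane}, the map $f$ is algebraic on every nondegenerate plane.

\begin{lem}
\label{l:sigma}
All nondegenerate planes have the same embedding $\sigma$.
\end{lem}

\begin{proof}
Let $L$ be a line in a nondegenerate plane with embedding $\sigma$.
Then the points $(\sigma(p),f(p))$, where $p\in U\cap L$, lie in a finite union of
curves.
Both $\sigma$ and $f$ are injective.
After discarding finitely many points, we may therefore assume that both projections of
these curves have finite fibers.
Suppose that $L$ also lies in a nondegenerate plane with embedding $\sigma'$, and let
$t$ be an affine coordinate on $L$.
Then the points $(\sigma(t),\sigma'(t))$, for $t$ in a disk around some $t_0$, satisfy a
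nontrivial polynomial equation, say of degree $N$.
Suppose that $\sigma(a)\ne\sigma'(a)$.
For $c\neq0$ close to zero, the disk contains the elements $t_0+c(i+ja)$ with integers
$0\le i,j\le N$.
The corresponding points form the image of the grid $\{0,\dots,N\}^2$ under an
invertible affine map.
No nonzero polynomial of degree $N$ vanishes on such a set.
Hence $\sigma=\sigma'$.

Every line $L$ lies in a nondegenerate plane, so we obtain a well-defined embedding
$\sigma_L$.
Let lines $L$, $L'$ meet at $p\in U$.
By Lemma \ref{l:nondeg}, there is $p'\in U$ with $f(p')\notin C_L\cup C_{L'}$.
Then $\sigma_L=\sigma_{pp'}=\sigma_{L'}$.
Any two lines are met in $U$ by a third one, and the lemma follows.
\end{proof}

\begin{prop}
\label{p:all}
The map $f$ is algebraic, with embedding $\sigma$.
\end{prop}

\begin{proof}
We use induction on $n$; let $n\ge3$.
Choose a line $L_0$ and a point $o\in U$ with $f(o)\notin C_{L_0}$.
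Choose a subspace $A\supset L_0$ of codimension two not containing $o$, and a line $M$
through $o$ disjoint from $A$.
Since $C_M\ne C_{L_0}$, there are distinct points $o_0,\dots,o_r\in U\cap M$, different
from $o$, whose images are not in $C_{L_0}$.
For $1\le i\le r$, the hyperplane $H_i$ spanned by $A$ and $o_i$ is nondegenerate.
By induction, $f$ is algebraic on $H_i$, with embedding $\sigma$ and some graph $X_i$.
Let $V\subset U$ be a neighborhood of $o_0$, avoiding $o$ and all $H_i$, such that the
line $oq$ meets $H_1,\dots,H_r$ at distinct points of $U$ for every $q\in V$.

Take a saturated extension as in Section \ref{ss:inf}, this time including $\sigma$ in
the structure.
The $\sigma$-images of neighborhoods of $o$ are Zariski dense.
By saturation, there is a point $p$ infinitely close to $o$ such that $x=\sigma(p)$ is
generic over $k$.
The point $y=f(p)$ is not $k$-rational.

For $q\in V$, let $L$ be the line $qp$, and $\ell$ the line through $\sigma(q)$ and $x$.
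Let $F\subset\overline{k(x)}$ be the algebraic closure of the field of definition of
$\ell$ over $k$.
Its transcendence degree is $n-1$, so that $x$ is not $F$-rational.
The points $p_i=L\cap H_i$ are distinct and lie in $\UU$.
The point $\sigma(p_i)=\ell\cap\sigma(H_i)$ is $F$-rational, and is generic in
$\sigma(H_i)$ over $k$.
By transfer, $(\sigma(p_i),f(p_i))\in X_i$.
Since the generic fiber of $X_i$ is finite, $f(p_i)$ is $F$-rational.
Hence $C_L$ is defined over $F$.

As $q$ runs over $V$, the curves $C_L$ are not all equal, by Lemma \ref{l:nondeg}.
They all contain $y$ and are defined over $\overline{k(x)}$.
Thus $y$ is algebraic over $k(x)$, and Proposition \ref{p:crit} applies.
\end{proof}

Let $X$ be the graph of $f$, let $e$ be the degree of $\pi$, and set $Y=g(X)$.
By Lemma \ref{l:nondeg}, we have $\dim Y\ge2$.
By the Bertini theorem \cite[Theorem 3.3.1]{La}, the $\pi$-preimages of a general line
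$\ell$ and of a general plane $\Pi$ are irreducible, of dimensions one and two.
At a general point of $X$, the map $\pi$ is \'etale, and $g$ has rank at least two.
Therefore, $g$ is generically finite on $\pi^{-1}(\Pi)$.
Let $\delta$ be the degree of the curve $g(\pi^{-1}(\ell))$.
For a Zariski dense set of lines $\ell=\sigma(L)$, this curve is $C_L$.
Hence $\delta\le d$.

\begin{lem}
\label{l:hodge}
The map $g$ is birational from $\pi^{-1}(\ell)$ onto its image.
Let $H$ and $G$ be the pullbacks of hyperplane classes under $\pi$ and $g$ to a
resolution of the surface $\pi^{-1}(\Pi)$.
Then $G^2\ge1$, and $e\,G^2\le\delta^2$.
\end{lem}

\begin{proof}
Let $(x,y)$ be a general point of $\pi^{-1}(\Pi)$.
This surface has finitely many other points of the form $(x',y)$, and a general line in
$\Pi$ through $x$ avoids all $x'$.
This proves the first assertion, which gives $H\cdot G=\delta$.
We have $H^2=e$, and $G^2\ge1$ since $g$ is generically finite.
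By the Hodge index theorem, $H^2G^2\le(H\cdot G)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Combine Proposition \ref{p:all} and Lemma \ref{l:hodge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
Take a line $L$ with an affine coordinate, and an interval $J\subset U\cap L$.
As in the proof of Lemma \ref{l:sigma}, all but finitely many points
$(\sigma(t),f(t))$ with $t\in J$ lie in a finite union of curves, whose projections have
finite fibers.
The real points of $C_L$ form a semialgebraic set of dimension at most one.
Hence $\sigma(J)$ lies in a semialgebraic subset of $\C$ of real dimension at most one,
and is not dense in $\C$.

Suppose that $\sigma(a)\notin\R$ for some $a$.
The closure of the graph of $\sigma$ is a real subalgebra of $\R\times\C$.
It contains $(a,\sigma(a))$, whose minimal polynomial over $\R$ has degree three.
So it is all of $\R\times\C$, and $\sigma(J)$ is dense, a contradiction.
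Thus $\sigma(\R)\subset\R$.
Then $\sigma$ preserves squares, hence the order, and is the identity.
Finally, the real points $(p,f(p))$ that lie in $X$ are Zariski dense in $X$, because
their projections are Zariski dense in $\PP^n$.
Therefore, $X$ is defined over $\R$.
\end{proof}

\section{Maps taking lines to conics}

We keep the notation of Lemma \ref{l:hodge}, and assume that $d=2$.

\begin{proof}[Proof of Theorem \ref{t:conics}]
If $e=1$, then $g\circ\pi^{-1}$ is a rational map.
It takes a general line birationally onto a curve of degree $\delta\le2$, so its degree
is $\delta$.
This is case (1).
If $e\ge2$, then $\delta=2$ by Lemma \ref{l:hodge}.

Suppose that $e=2$.
Then $X$ is birational to a double cover $w^2=\Phi(x)$ of $\PP^n$, where $\Phi$ is a
squarefree form of positive even degree.
The preimage of a general line is birational to a conic, hence rational.
It follows that $\deg\Phi=2$.
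Our double cover is a quadric $Q\subset\PP^{n+1}$ of rank at least three, and $\pi$ is
the projection from a point outside of $Q$.

The quadric $Q$ is normal, and $g$ is given by a linear system of Weil divisors on $Q$
without fixed components.
The conic over a general line avoids the base locus and the singular locus, and $g$ maps
it birationally onto a conic.
Hence these divisors have degree two, as hyperplane sections do.
If the rank of $Q$ is not four, then the divisor class group of $Q$ is $\mathbb Z$
\cite[Exercise II.6.5]{Ha}, and a class is determined by its degree.
If the rank is four, then the group is freely generated by the two rulings.
Our class then has type $(1,1)$, since the types $(2,0)$ and $(0,2)$ would give
$\dim Y\le1$.
In all cases, the divisors are linearly equivalent to hyperplane sections.
As $Q$ is linearly normal, $g$ is given by linear forms.
This is case (2).

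Finally, suppose that $e\ge3$.
Then $G^2=1$, i.e. $g$ maps $\pi^{-1}(\Pi)$ birationally onto a plane.
This plane is spanned by the conic $g(\pi^{-1}(\ell))$, for a general line
$\ell\subset\Pi$.
Thus two general coplanar lines give the same plane.
Two general lines in $\PP^n$ can be joined by a general common transversal, so the plane
does not depend on $\ell$, and coincides with $Y$.
For a general $y\in Y$, the set $\Lambda(y)=\pi(g^{-1}(y))$ has pure dimension $n-2$, and
meets a general plane at one point.
It is therefore a projective subspace.
We obtain a rational map $\Lambda$ from $Y$ to the Grassmannian, and $X$ is the closure
of $\{(x,y):x\in\Lambda(y)\}$.
The subspaces meeting a general line $\ell$ form a Pl\"ucker hyperplane section.
Its pullback under $\Lambda$ is supported on the conic $g(\pi^{-1}(\ell))$, and is reduced
by Kleiman's transversality theorem \cite[Theorem III.10.8]{Ha}.
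Hence $\Lambda$ has degree two.
This is case (3).
\end{proof}

\end{document}
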